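\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hilb}{Hilb}

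\title{Geometric consistency of the Loughran--Rome--Sofos Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loughran, Rome and Sofos conjectured an asymptotic formula for the number of everywhere locally soluble fibers of a family over a weak Fano variety, outside an unspecified thin set. We prove that the subvarieties and covers whose own predicted count is at least as large together contribute only a thin set. For arbitrary families we define exponents of $\log B$ and $\log\log B$ from the cone of nef curves, prove that the maps with larger exponents contribute only a thin set, and show that no smaller exponent of $\log B$ has this property.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a geometrically integral smooth projective variety over a number field $F$. Let $\pi: V \to X$ be a \emph{fibration}, by which we mean a dominant morphism from a smooth projective variety with geometrically integral generic fiber. Serre's problem, which began with the families of conics in \cite{Ser90}, asks how many rational points of bounded height on $X$ have an everywhere locally soluble fiber. The expected answer involves invariants introduced in \cite{Lou18} and \cite{LS16}. For a prime divisor $D \subset X$, let $\delta_D(\pi)$ be the proportion of the elements of $\Gal(\ol{F(D)}/F(D))$ that fix a multiplicity one component of the geometric fiber over the generic point of $D$, and set
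\begin{equation*}
\Delta(\pi) = \sum_{D} (1-\delta_D(\pi)).
\end{equation*}
For $Z \subset X(F)$, let $N_{\mathrm{loc}}(\pi,Z,B)$ be the number of points of $X(F)\setminus Z$ of anticanonical height at most $B$ whose fiber is everywhere locally soluble. The following conjecture extends the one made in \cite{LS16} for $X=\bP^n$.

\begin{conj}[\cite{LRS}] \label{conj:LRS}
Suppose that $X$ is weak Fano with $\Br X = \Br_1 X$, and that $\pi$ has a smooth everywhere locally soluble fiber over a rational point. Assume that
\begin{enumerate}
\item[(i)] every fiber over a codimension one point has a component of multiplicity one, and
\item[(ii)] either $\rho(X)=1$, or the complement of the divisors lying below non-split fibers has no non-constant invertible function.
\end{enumerate}
Then there is a thin set $Z \subset X(F)$ such that, for an explicit constant $c$,
\begin{equation*}
N_{\mathrm{loc}}(\pi,Z,B) \sim c\, B (\log B)^{\rho(X)-\Delta(\pi)-1}.
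\end{equation*}
\end{conj}

Such a prediction has to be compatible with base change. If $f: Y \to X$ is generically finite onto its image, then soluble fibers of the pullback $f^*\pi$ give soluble fibers of $\pi$. Non-split fibers may disappear or split on $Y$, so $Y$ can carry more soluble fibers than are predicted on all of $X$. Browning, Lyczak and Sarapin \cite{BLS23} found a family over a quadric surface where this happens for a Zariski dense set of curves, and proposed to repair the prediction by removing a thin set. This raises the question of whether one thin set can absorb all such $Y$.

To make the question precise, let $L$ be a big and nef $\bQ$-divisor on $X$. Recall the invariants of \cite{BM90}: $a(X,L)$ is the least $t$ such that $K_X+tL$ is pseudo-effective, and $b(F,X,L)$ is the dimension of the face
\begin{equation*}
\cF_{X,L} = \{ \alpha \in \Nef_1(X) \mid (K_X + a(X,L)L)\cdot \alpha = 0\}.
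\end{equation*}
Let $\Delta(\pi,L)$ be the sum of $1-\delta_D(\pi)$ over the prime divisors $D$ that do not vanish identically on $\cF_{X,L}$. The natural extension of the growth rate in Conjecture \ref{conj:LRS} is $B^{a}(\log B)^{b-\Delta-1}$. For $X$ weak Fano and $L=-K_X$ we have $(a,b,\Delta)=(1,\rho(X),\Delta(\pi))$.

\begin{defi}
Let $X$ be weak Fano and put $L=-K_X$. A thin map $f: Y \to X$ from a smooth projective variety is \emph{accumulating for $\pi$} if
\begin{enumerate}
\item $f(Y)$ meets the open set over which $\pi$ is smooth, and
\item $\big(a(Y,f^*L),\, b(F,Y,f^*L)-\Delta(f^*\pi,f^*L)\big) \geq \big(1,\,\rho(X)-\Delta(\pi)\big)$ lexicographically.
\end{enumerate}
\end{defi}

We allow equality in (2) because such maps can change the leading constant. Our main theorem answers the question above for every fibration covered by Conjecture \ref{conj:LRS}.

\begin{theo} \label{theo:main}
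Let $X$ be a geometrically integral smooth weak Fano variety over a field $F$ of characteristic $0$, and let $\pi$ be a fibration over $X$ satisfying \textup{(i)} and \textup{(ii)}. Then the union of the sets $f(Y(F))$, taken over all maps $f: Y \to X$ that are accumulating for $\pi$, is thin.
\end{theo}

The corresponding statement for Manin's Conjecture was proved by Lehmann, Sengupta and Tanimoto \cite{LST22}, following \cite{HJ17}, \cite{LT17} and \cite{Sen21}. Their thin set does not suffice here, since a map can lower $b$ and lower $\Delta$ by more. In Example \ref{exam:cubic} their set is empty and all hypotheses of Conjecture \ref{conj:LRS} hold, yet the set $Z$ has to be Zariski dense.

Without hypothesis (ii) the formula in Conjecture \ref{conj:LRS} can fail, and factors of $\log\log B$ appear (\cite[Section 1.2]{LRS}, \cite{Wil24}). Both papers point out that these factors lack a geometric explanation. The recent paper \cite{MSSW} goes beyond (ii) for some families over toric varieties, as long as a certain integral converges, and leaves the divergent case open. We treat all fibrations by looking at every face of $\cF_{X,L}$. For a non-zero face $\cG \subset \cF_{X,L}$ put
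\begin{equation*}
e(\cG) = \dim \cG - \sum_{D|_{\cG}\neq 0} (1-\delta_D(\pi)).
\end{equation*}
Let $\beta(\pi,L)$ be the maximum of $e(\cG)$. Let $\gamma(\pi,L)$ be the largest number of faces in a chain $\cG_1 \subsetneq \dots \subsetneq \cG_m$ all of whose members attain this maximum. The growth rate
\begin{equation} \label{eq:growth}
B^{a}(\log B)^{\beta-1}(\log\log B)^{\gamma-1}
\end{equation}
agrees with Conjecture \ref{conj:LRS} under (i) and (ii), and with the formulas of \cite{LRS} and \cite{Wil24} just mentioned. It is geometrically consistent for every fibration.

\begin{theo} \label{theo:general}
Let $X$ be a geometrically uniruled, geometrically integral smooth projective variety over a field $F$ of characteristic $0$. Let $L$ be a big and nef $\bQ$-divisor on $X$ and let $\pi$ be any fibration over $X$. Consider the thin maps $f: Y \to X$ from smooth projective varieties whose image meets the open set over which $\pi$ is smooth and for which
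\begin{equation*}
\big(a(Y,f^*L),\beta(f^*\pi,f^*L),\gamma(f^*\pi,f^*L)\big) > \big(a(X,L),\beta(\pi,L),\gamma(\pi,L)\big)
\end{equation*}
lexicographically. The union of the sets $f(Y(F))$ is thin.
\end{theo}

Conversely, the exponent $\beta$ is forced by the subvarieties of $X$.

\begin{theo} \label{theo:optimal}
Let $X$, $L$ and $\pi$ be as in Theorem \ref{theo:general}. Every point of $X(F)$ outside a thin set lies in $f(Y(F))$ for some resolution $f: Y \to X$ of a subvariety such that $(Y,f^*L)$ is adjoint rigid and
\begin{equation*}
a(Y,f^*L)=a(X,L), \qquad b(F,Y,f^*L)-\Delta(f^*\pi,f^*L)=\beta(\pi,L).
\end{equation*}
In particular, if $X(F)$ is not thin, then the thin maps that strictly increase $(a,b-\Delta)$ contribute a thin set if and only if $\beta(\pi,L)=b(F,X,L)-\Delta(\pi,L)$.
\end{theo}

\begin{rema}
These theorems concern the geometric invariants and the exceptional set. We do not prove an asymptotic formula for $N_{\mathrm{loc}}$.
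\end{rema}

\subsection{A sketch of the proof}
All three results rest on Theorem \ref{theo:precise}. It says that if $a(Y,f^*L)\geq a(X,L)$ and $f$ sends one rational point outside a fixed thin set, then $f_*$ embeds $\cF_{Y,f^*L}$ in $\cF_{X,L}$ and preserves the sums of the numbers $1-\delta_D$.

The first step is taken from \cite{LST22}. By Birkar's boundedness theorem \cite{Bir21}, the fibers of the canonical map of $(Y,f^*L)$ cover members of finitely many families of subvarieties of $X$. After a birational modification and the removal of a thin set, the relevant family is a morphism $p: X \to W$. The degrees and branch loci of the covers are bounded by \cite{Sen21}. As in \cite{LST22}, we then control them using fundamental groups and Hilbert irreducibility.

The second step deals with the new difficulty. The number $\delta_E(f^*\pi)$ is a Galois-theoretic invariant of a divisor $E \subset Y$. That divisor need not contain the given rational point, and it may lie over the branch locus. We construct one Galois cover $\wt X \to X$ that splits all the relevant covers of all the general fibers of $p$. If the fiber of $\wt X$ over $f(y)$ is connected, then $Y\times_X \wt X$ is generically irreducible and is obtained from $\wt X$ by a base change. We deduce that any finite list of varieties over $X$ dominating $W$ stays irreducible over the generic point of the base of $Y$, for all $Y$ at once (Proposition \ref{prop:irreducible}). No classification of twists is needed.

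The last step applies this to two lists. A list of divisors generating the Picard groups of the covers shows that $f_*$ is injective. A list of covers splitting the components of the bad fibers shows that each $\delta_D$ is preserved.

\subsection{Plan of the paper}
Section \ref{sect:prelim} fixes conventions. Section \ref{sect:invariants} collects the results we quote and develops the invariants $\beta$ and $\gamma$. In Section \ref{sect:exceptional} we state Theorem \ref{theo:precise}, deduce Theorems \ref{theo:main} and \ref{theo:general}, and give examples. Section \ref{sect:covers} constructs the cover $\wt X$ and Section \ref{sect:hilbert} proves the irreducibility statement. Section \ref{sect:thin} proves Theorems \ref{theo:precise} and \ref{theo:optimal}.

\section{Preliminaries} \label{sect:prelim}

From now on $F$ is any field of characteristic $0$. Varieties are integral, but not necessarily geometrically integral. Whenever we speak of the invariant $a$ of a variety, that variety has positive dimension. We write $\Nef_1(X)\subset N_1(X)$ for the cone dual to the pseudo-effective cone of divisors and put $\rho(X)=\dim N_1(X)$. Given a surjective morphism $X \to W$, a subvariety is \emph{horizontal} if it dominates $W$ and \emph{vertical} otherwise.

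\begin{defi}
A morphism of varieties is a \emph{thin map} if it is generically finite onto its image and has no rational section. A subset of $X(F)$ is \emph{thin} if it is covered by the images of the rational points under finitely many thin maps to $X$.
\end{defi}

We use two standard facts without comment. First, smoothness, normality, irreducibility and dimension spread out from a geometric generic fiber to all geometric fibers over a dense open set \cite[\S 9]{EGA}. Second, a rational map from a smooth variety to a projective variety can be resolved by blowing up smooth centers, and every rational point lifts to such a blow-up.

\begin{lemm}[cf.\ {\cite[Proposition 3.3.1]{Ser08}}] \label{lemm:hilbert}
Let $\wt U \to U$ be a finite \'etale Galois cover of smooth varieties with group $\Gamma$. The set $Z$ of points of $U(F)$ with disconnected fiber is thin. If $f: Y \to U$ is a morphism from a smooth variety and $f(Y(F)) \not\subset Z$, then $Y\times_U \wt U$ is integral.
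\end{lemm}

\begin{proof}
A point with disconnected fiber has a proper decomposition group $\Gamma' \subsetneq \Gamma$, so it lifts to a rational point of $\wt U/\Gamma'$. This proves the first claim. A finite \'etale cover of $Y$ with one connected fiber is connected and smooth, which proves the second.
\end{proof}

\section{Geometric invariants in Serre's problem} \label{sect:invariants}

For the rest of the paper $X$ is a geometrically uniruled, geometrically integral smooth projective variety over $F$, $L$ is a big and nef $\bQ$-divisor on $X$, and $a=a(X,L)$.

\subsection{The invariants $a$ and $b$}
The invariant $a$ of a singular variety is computed on a resolution. It is set equal to $+\infty$ when the divisor is nef but not big. It is unchanged by birational modifications and by extensions of the ground field. The \emph{canonical map} of $(X,L)$ is the rational map to the $\mathrm{Proj}$ of the section ring of $K_X+aL$, which is finitely generated by \cite{BCHM10}. The pair is \emph{adjoint rigid} if $\kappa(K_X+aL)=0$.

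\begin{lemm} \label{lemm:facts}
The following statements hold.
\begin{enumerate}
\item The number $a$ is positive and rational, and $K_X+aL$ is $\bQ$-linearly equivalent to an effective divisor. The cone $\cF_{X,L}$ is non-zero and rational polyhedral. Its annihilator is spanned by the prime divisors that occur in some effective $\bQ$-divisor $\bQ$-linearly equivalent to $K_X+aL$.
\item If $\mu: X' \to X$ is a birational morphism of smooth projective varieties, then $\mu_*$ is an isomorphism from $\cF_{X',\mu^*L}$ to $\cF_{X,L}$. The exceptional divisors vanish on $\cF_{X',\mu^*L}$.
\item A general fiber $X_t$ of the canonical map is adjoint rigid with $a(X_t,L)=a$. If the canonical map is a morphism, then $\cF_{X_t,L}$ maps onto $\cF_{X,L}$.
\item If $f: Y \to X$ is a dominant generically finite morphism of smooth projective varieties, then $a(Y,f^*L)\leq a$. If equality holds, then the image $S$ of a general fiber of the canonical map of $(Y,f^*L)$ is adjoint rigid with $a(S,L)=a$.
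\item If $(X,L)$ is adjoint rigid, then $X$ is geometrically rationally connected.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1) see \cite[Lemma 3.7, Section 4.1 and Lemma 4.14]{LST22}, which rely on \cite{Ara10}, \cite{BCHM10} and \cite{Bir21}. Parts (2), (3) and (4) are, in this order, \cite[Lemma 4.12]{LST22}, \cite[Lemmas 4.3 and 4.15]{LST22} and \cite[Lemmas 4.7 and 4.9]{LST22}. Part (5) follows from \cite{HM07}; see \cite[proof of Theorem 4.5]{LTT18}.
\end{proof}

If the canonical map is a morphism, then $K_X+aL$ is $\bQ$-linearly equivalent to an effective divisor plus the pullback of an ample one. So all vertical divisors vanish on $\cF_{X,L}$.

\subsection{Boundedness}
We need two consequences of \cite{Bir21}. Part (1) of the first was proved for semiample $L$ in \cite{HJ17}.

\begin{theo}[{\cite[Theorems 4.17 and 4.18]{LST22}}] \label{theo:families}
\
\begin{enumerate}
\item The union $Q$ of the subvarieties $S \subset X$ with $a(S,L)>a$ is a proper closed subset.
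\item There are finitely many locally closed subvarieties of $\Hilb(X)$ with the following properties. Their $\ol F$-points parametrize adjoint rigid subvarieties $S \subset X_{\ol F}$ with $a(S,L)\geq a$, and every such $S$ not contained in $Q_{\ol F}$ occurs. If the universal family over one of them dominates $X$, then it is generically finite over $X$.
\end{enumerate}
\end{theo}

Over $\ol F$, a \emph{rigid cover} of $(X,L)$ is a dominant generically finite morphism $f: Y \to X$ from a smooth projective variety such that $(Y,f^*L)$ is adjoint rigid and $a(Y,f^*L)=a(X,L)$.

\begin{theo}[{\cite{Sen21}; see \cite[Theorem 4.20 and Proposition 4.21]{LST22}}] \label{theo:sengupta}
The degree of a rigid cover is bounded in terms of $\dim X$, $L^{\dim X}$ and $a(X,L)$. Every prime divisor $D \subset X$ over which its Stein factorization ramifies satisfies $a(D,L)>a(X,L)$.
\end{theo}

\subsection{The invariant $\delta$}
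Let $R \supset \bQ$ be a discrete valuation ring with residue field $\kappa$. Let $\mathcal V$ be a regular, flat, proper $R$-scheme with geometrically integral generic fiber. Define $\delta(\mathcal V)$ to be the Haar measure of the set of $\sigma\in\Gal(\ol\kappa/\kappa)$ that fix a multiplicity one component of $\mathcal V_{\ol\kappa}$. The next lemma is known (\cite[Lemma 3.11]{LS16}, \cite{Sko15}), and we recall the argument.

\begin{lemm} \label{lemm:model}
The number $\delta(\mathcal V)$ depends only on $R$ and the generic fiber of $\mathcal V$.
\end{lemm}

\begin{proof}
Identify the completion of $R$ with $\kappa[[t]]$, and let $\kappa_\sigma\subset\ol\kappa$ be the fixed field of $\sigma$. We claim that $\sigma$ fixes a multiplicity one component if and only if the generic fiber has a $\kappa'((t))$-point for some field $\kappa'\supset\kappa_\sigma$ in which $\kappa_\sigma$ is algebraically closed.

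Given a fixed component, take $\kappa'$ to be its function field over $\kappa_\sigma$ and apply Hensel's lemma. Conversely, a $\kappa'((t))$-point extends to $\kappa'[[t]]$. It reduces to a smooth point of the special fiber because $\mathcal V$ is regular. The component of $\mathcal V_{\kappa_\sigma}$ through this point has multiplicity one and is geometrically irreducible.
\end{proof}

Fix a fibration $\pi: V \to X$, and let $X^\pi \subset X$ be the open set over which it is smooth. The fibers over $X^\pi$ are geometrically integral. Suppose that $f: Y \to X$ is a morphism from a smooth projective variety whose image meets $X^\pi$. We let $f^*\pi$ be any fibration over $Y$ that agrees with $V\times_X Y$ over $f^{-1}(X^\pi)$. By Lemma \ref{lemm:model} the numbers $\delta_E(f^*\pi)$ do not depend on this choice. They equal $1$ unless $f(E)\subset X\setminus X^\pi$.

\subsection{The invariants $\beta$ and $\gamma$}

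\begin{defi}
For $\alpha\in\cF_{X,L}$ put
\begin{equation*}
\Delta_\pi(\alpha)=\sum_{D\cdot\alpha>0}(1-\delta_D(\pi)),
\end{equation*}
where $D$ runs over the prime divisors of $X$.
\end{defi}

Prime divisors are non-negative on $\cF_{X,L}$. So if $\alpha$ lies in the relative interior of a face $\cG$, then $e(\cG)=\dim\cG-\Delta_\pi(\alpha)$. In particular
\begin{equation*}
e(\cF_{X,L})=b(F,X,L)-\Delta(\pi,L)\leq\beta(\pi,L).
\end{equation*}
By Lemmas \ref{lemm:facts}(2) and \ref{lemm:model}, the cone $\cF_{X,L}$ together with the function $\Delta_\pi$ is a birational invariant. Hence so are $\Delta(\pi,L)$, $\beta(\pi,L)$ and $\gamma(\pi,L)$.

\begin{lemm} \label{lemm:unique}
Suppose that $X$ is weak Fano, $L=-K_X$, and $\pi$ satisfies \textup{(i)} and \textup{(ii)}. Then $e(\cG)<\rho(X)-\Delta(\pi)$ for every non-zero proper face $\cG$ of $\cF_{X,L}=\Nef_1(X)$. Thus $\beta=\rho(X)-\Delta(\pi)$ and $\gamma=1$.
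\end{lemm}

\begin{proof}
If $\rho(X)=1$ there is no such face. Otherwise (ii) implies that the divisors with $\delta_D<1$ are linearly independent in $\Pic(X)_\bR=N^1(X)$. So at most $\rho(X)-\dim\cG$ of them vanish on $\cG$. By (i) each of them has $1-\delta_D<1$, and the inequality follows.
\end{proof}

We next explain where \eqref{eq:growth} comes from; this is not used in the proofs. Heuristically, the vector of logarithmic heights of a typical point is spread uniformly over a slice of $\cF_{X,L}$. A point with height vector $\alpha$ should pass the sieve at $D$ with probability about $(1+D\cdot\alpha)^{\delta_D-1}$. This leads one to expect about $B^aI(\log B)$ soluble fibers, where
\begin{equation*}
I(T)=\int_{\alpha\in\cF_{X,L},\ L\cdot\alpha=T}\ \prod_D(1+D\cdot\alpha)^{\delta_D(\pi)-1}\,d\alpha .
\end{equation*}
A similar integral governs the toric families of \cite{MSSW}.

\begin{prop} \label{prop:integral}
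As $T\to\infty$ we have $I(T)\asymp T^{\beta-1}(\log T)^{\gamma-1}$.
\end{prop}

\begin{proof}
Subdivide $\cF_{X,L}$ barycentrically. A maximal cone corresponds to a complete flag of faces $\cG_1\subset\dots\subset\cG_b$. It is spanned by classes $\alpha_i$ in the relative interior of $\cG_i$ with $L\cdot\alpha_i=1$. Write $\alpha=\sum t_i\alpha_i$ and $s_i=t_i+\dots+t_b$, and put $e_i=e(\cG_i)$ and $e_0=0$.

If $\cG_i$ is the first face on which $D$ is non-zero, then $D\cdot\alpha\asymp s_i$. So the integrand is comparable to $\prod_i(1+s_i)^{e_i-e_{i-1}-1}$ on the region $T=s_1\geq\dots\geq s_b\geq s_{b+1}=0$. In the variables $r_i=\log(1+s_i)-\log(1+s_{i+1})$, the contribution of the flag is comparable to
\begin{equation*}
\frac1T\int_{r_i\geq0,\ \sum r_i=\log(1+T)}\exp\Big(\sum_i e_ir_i\Big)\,dr\ \asymp\ T^{\max e_i-1}(\log T)^{m-1},
\end{equation*}
where $m$ is the number of indices at which $e_i$ is maximal. Now sum over the flags.
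\end{proof}

\section{Exceptional sets in Serre's problem} \label{sect:exceptional}

The central result of the paper is the following.

\begin{theo} \label{theo:precise}
There is a thin set $Z\subset X(F)$ with the following property. Let $f: Y\to X$ be a morphism from a smooth projective variety that is generically finite onto its image. Suppose that $a(Y,f^*L)\geq a$ and $f(Y(F))\not\subset Z$. Then $f(Y)$ meets $X^\pi$, $a(Y,f^*L)=a$, and
\begin{enumerate}
\item $f_*$ is injective on $\Span(\cF_{Y,f^*L})$ and maps $\cF_{Y,f^*L}$ into $\cF_{X,L}$;
\item $\Delta_{f^*\pi}(\alpha)=\Delta_\pi(f_*\alpha)$ for every $\alpha\in\cF_{Y,f^*L}$;
\item if $b(F,Y,f^*L)=\rho(X)$, then $f$ is birational.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorems \ref{theo:main} and \ref{theo:general}]
Let $Z$ and $f$ be as in Theorem \ref{theo:precise}. For a non-zero face $\cG$ of $\cF_{Y,f^*L}$, let $\cG'$ be the smallest face of $\cF_{X,L}$ containing $f_*\cG$. The relative interior of $\cG$ maps into that of $\cG'$. So (1) and (2) give
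\begin{equation} \label{eq:compare}
e(\cG')-e(\cG)=\dim\cG'-\dim\cG\geq0 .
\end{equation}
Hence $\beta(f^*\pi,f^*L)\leq\beta(\pi,L)$. Suppose that equality holds. Then for every maximizing face $\cG$, the face $\cG'$ is maximizing and has the same dimension. Strict chains of maximizing faces therefore go to strict chains, and $\gamma(f^*\pi,f^*L)\leq\gamma(\pi,L)$. So every map in Theorem \ref{theo:general} has $f(Y(F))\subset Z$.

In the setting of Theorem \ref{theo:main}, suppose that $f$ is accumulating and $f(Y(F))\not\subset Z$. Take $\cG=\cF_{Y,f^*L}$. By \eqref{eq:compare} and Lemma \ref{lemm:unique} we have $\cG'=\Nef_1(X)$ and $\dim\cG=\rho(X)$. By (3) the map $f$ is birational, which contradicts the assumption that it is thin.
\end{proof}

Theorems \ref{theo:general} and \ref{theo:optimal} and Proposition \ref{prop:integral} support the following order of magnitude when (ii) is dropped.

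\begin{conj} \label{conj:new}
Let $X$ be weak Fano over a number field and put $L=-K_X$. Suppose that $\pi$ satisfies (i) and that the set of rational points with everywhere locally soluble fiber is not thin. Then for every sufficiently large thin set $Z$,
\begin{equation*}
N_{\mathrm{loc}}(\pi,Z,B)\asymp B(\log B)^{\beta(\pi,L)-1}(\log\log B)^{\gamma(\pi,L)-1}.
\end{equation*}
\end{conj}

In the examples below $F$ is a number field, $L=-K_X$, and $u,v$ are affine coordinates on $\bP^1\times\bP^1$. For a family of Severi--Brauer varieties, $\delta_D$ is the reciprocal of the order of the residue at $D$ \cite[Section 2.4]{LRS}.

\begin{exam}[A dense exceptional set in Conjecture \ref{conj:LRS}] \label{exam:cubic}
Assume that $F$ contains the cube roots of unity. Let $\pi$ be a family of Severi--Brauer surfaces over $X=\bP^1\times\bP^1$ whose generic fiber has as its class the cubic symbol
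\begin{equation*}
\big(u,\ (v-u)(v^2-u)\big)_3 .
\end{equation*}
The residues along $u=0$, $u=\infty$ and $v=\infty$ are cubes. Along $v=u$ and $v^2=u$ the residue is the class of $u^{\pm1}$, which is not a cube. These two curves have independent classes, so the hypotheses of Conjecture \ref{conj:LRS} hold. We have $\Delta(\pi)=4/3$, and the conjecture predicts growth of order $B(\log B)^{-1/3}$.

For $c\in F^\times$ the symbol vanishes on the curve $u=c^3$. Each of these curves carries $\gg B$ soluble fibers, so $Z$ must be Zariski dense. The curves have $(a,b)=(1,1)$ and play no role in Manin's Conjecture, whose exceptional set on $X$ is empty.
\end{exam}

\begin{exam}[Diagonal quadrics]
The family of \cite{BLS23} and \cite{Wil24} is given over $\bP^1_\bQ\times\bP^1_\bQ$ by the quadratic form $\langle1,u,v,uv\rangle$. This form is isotropic over the same fields as the conic $(-u,-v)$, so by the proof of Lemma \ref{lemm:model} the two have the same invariants $\delta_D$. Thus $\delta_D=1/2$ on the four coordinate lines. All three non-zero faces of $\Nef_1(X)$ have $e=0$, and $(\beta,\gamma)=(0,2)$.

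A curve $u=c$ or $v=c$ with $c\neq0$ has larger $\beta$ exactly when $-c$ is a square. These curves make up the thin set removed in \cite{Wil24}. Wilson proves that the remaining count is asymptotic to a constant times $B\log\log B/\log B$, as in Conjecture \ref{conj:new}.
\end{exam}

\begin{exam}[Sums of two squares]
Ask that two of the three coordinates on $(\bP^1_\bQ)^3$ be sums of two squares. The maximizing faces are those containing the ray of the remaining coordinate, so $(\beta,\gamma)=(1,3)$. This matches the order $B(\log\log B)^2$ found in \cite[Section 1.2]{LRS}.
\end{exam}

\begin{exam}[Failure of the exponent $b-\Delta$]
Pull back to $\bP^1\times\bP^1$ a conic bundle over the first factor with non-split fibers over exactly four closed points. Then $b-\Delta=0$, while $\beta=1$ is attained on the class of the curves $u=c$. All but finitely many of these curves are accumulating. So (ii) cannot be omitted from Theorem \ref{theo:main}.
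\end{exam}

\section{The boundedness of rigid covers} \label{sect:covers}

\begin{defi}
A \emph{rigid family} on $(X,L)$ is a surjective morphism $p: X\to W$ to a projective variety, with geometrically integral generic fiber, whose general fiber $X_w$ is adjoint rigid with $a(X_w,L)=a$. We allow $W=\Spec F$.
\end{defi}

Fix a rigid family $p$. Given a finite Galois extension of $F(X)$ with group $\Gamma$, let $\wt X$ be the normalization of $X$ in it. Let $\wt X\to\wt W\to W$ be the Stein factorization, and let $\Gamma_0\subset\Gamma$ be the subgroup acting trivially on $\wt W$. We always take a dense open set $W^\circ\subset W$ small enough that the following hold over it:
\begin{itemize}
\item $W^\circ$ is smooth, and $p$ is smooth with geometrically integral fibers, which over closed points are adjoint rigid with invariant $a$;
\item $\wt W^\circ\to W^\circ$ is \'etale, and hence Galois with group $\Gamma/\Gamma_0$;
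\item for every geometric point $\wt w$ of $\wt W^\circ$, with image $w$, the fiber $\wt X_{\wt w}$ is normal and integral, and it is generically a Galois cover of $X_w$ with group $\Gamma_0$.
\end{itemize}

\begin{lemm} \label{lemm:cover}
One can choose $\wt X$, $W^\circ$ and a reduced divisor $H\subset X$ containing no fiber over $W^\circ$ so that, with $U=p^{-1}(W^\circ)\setminus H$:
\begin{enumerate}
\item $\wt X\to X$ is \'etale over $U$;
\item for $\wt w\in\wt W^\circ(\ol F)$, the map $\wt X_{\wt w}\to X_w$ factors rationally through every rigid cover of $(X_w,L)$;
\item for every geometric point $\wt w$ of $\wt W^\circ$, let $U'\to U_w$ be a connected \'etale cover intermediate to $\wt X_{\wt w}\to X_w$. If $U'$ has a rationally connected smooth compactification, then $\Pic(U')=0$.
\end{enumerate}
After shrinking $W^\circ$, these properties persist when $F(\wt X)$ is replaced by its compositum with a finite Galois extension of $F(W)$.
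\end{lemm}

\begin{proof}
Let $Q$ be as in Theorem \ref{theo:families} and put $U_0=p^{-1}(W^\circ)\setminus Q$. By Theorem \ref{theo:sengupta} and purity of the branch locus, there is an integer $d$ with the following property. For every $w\in W^\circ(\ol F)$, the Stein factorization of every rigid cover of $X_w$ has degree at most $d$ and is \'etale over $U_{0,w}$.

Let $\ol\eta$ be a geometric generic point of $W$. The group $\pi_1(U_{0,\ol\eta})$ is topologically finitely generated, so the intersection $N$ of its open subgroups of index at most $d$ is open. The corresponding cover is defined over a finite extension of $F(W)$. Its Galois closure over $F(X)$ defines $\wt X$. After shrinking $W^\circ$, the map $\wt X\to X$ restricts to an \'etale cover $\wt U_0\to U_0$. The kernel of $\pi_1(U_{0,\ol\eta})\to\Gamma$ lies in $N$.

By resolution and generic smoothness, we may assume that $U_0$ is the complement of a relative normal crossings divisor in a smooth projective $W^\circ$-scheme. For $w\in W^\circ(\ol F)$, specialization then gives an isomorphism $\pi_1(U_{0,\ol\eta})\to\pi_1(U_{0,w})$ that is compatible with the maps to $\Gamma$ up to conjugation \cite[Expos\'e XIII, 2.9 and 2.10]{SGA1}. So the kernel of $\pi_1(U_{0,w})\to\Gamma$ lies in every open subgroup of index at most $d$. This proves (2).

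For each subgroup $\Gamma'\subset\Gamma_0$ choose, after shrinking $W^\circ$, a smooth projective fiberwise compactification $P\to\wt W^\circ$ of $\wt U_0/\Gamma'\to\wt W^\circ$. If one geometric fiber of $P$ is rationally connected, then all are \cite[Theorem IV.3.11]{Kol96}. In that case $H^1(\mathcal O)$ and $H^2(\mathcal O)$ vanish on the fibers. So their Picard groups are finitely generated, and specialization identifies each of them with $\Pic(P_{\ol\eta})$.

Choose prime divisors generating $\Pic(P_{\ol\eta})$. After shrinking $W^\circ$ and passing to a finite \'etale cover of $\wt W^\circ$, they extend to relative Cartier divisors that generate the Picard group of every geometric fiber. The parts of these divisors lying over $U_0$ have a non-dense image in $X$. Let $H$ be a divisor containing $Q$ and these images for all such $\Gamma'$, and shrink $W^\circ$ so that $H$ contains no fiber. Then (1) holds. A cover $U'$ as in (3) is an open subset of a geometric fiber of one of these families $P$, and it is disjoint from the generators. This proves (3).

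Finally, extending the constants does not change the geometric fibers $\wt X_{\wt w}$ over a small enough $W^\circ$.
\end{proof}

\section{Hilbert irreducibility} \label{sect:hilbert}

We keep the rigid family $p: X\to W$ and the divisor $H$ of Lemma \ref{lemm:cover}.

\begin{defi}
A morphism $f: Y\to X$ from a geometrically integral smooth projective variety is \emph{adapted to $p$} if
\begin{enumerate}
\item $f$ is generically finite onto its image and $a(Y,f^*L)=a$;
\item the canonical map $q: Y\to T$ of $(Y,f^*L)$ is a morphism;
\item $f$ maps a general geometric fiber of $q$ onto a geometric fiber of $p$.
\end{enumerate}
\end{defi}

For such a morphism put $K=F(T)$, and let $Y_K$ be the generic fiber of $q$. The map $p\circ f$ gives a point $\Spec K\to W$. If this point lies in $W^\circ$, then $Y_K\to X_K:=X\times_W\Spec K$ is a dominant generically finite morphism of smooth geometrically integral $K$-varieties. We write
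\begin{equation*}
Y_K\longrightarrow A\longrightarrow X_K
\end{equation*}
for its Stein factorization. Note that $T$ need not dominate $W$.

\begin{prop} \label{prop:irreducible}
Let $M_1,\dots,M_r$ be varieties with morphisms to $X$ such that each $M_j$ dominates $W$. There is a thin set $Z\subset X(F)$ such that for every adapted $f: Y\to X$ with $f(Y(F))\not\subset Z$, the point $\Spec K\to W$ lies in $W^\circ$ and
\begin{enumerate}
\item the preimage $A^\circ\subset A$ of $X\setminus H$ is \'etale over $X_K$, and $\Pic(A^\circ)$ is torsion;
\item $A\times_XM_j$ is irreducible for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: The thin set.}
Start with the cover of Lemma \ref{lemm:cover}. For each $j$ choose a component of $\wt X\times_XM_j$ that dominates $M_j$, and a geometric component of its generic fiber over $\wt W$. Extend the constants so that all these geometric components are defined over $F(\wt W)$. Taking closures and shrinking $W^\circ$, we obtain closed subvarieties
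\begin{equation*}
N_j\subset\wt X\times_XM_j
\end{equation*}
that surject onto $M_j$ and have geometrically irreducible fibers over $\wt W^\circ$. The group $\Gamma$ acts transitively on the geometric fibers of $\wt X\to X$. So the $\Gamma$-translates of $N_j$ cover $\wt X\times_XM_j$.

Let $Z$ consist of the rational points outside $U$, together with the points of $U(F)$ whose fiber in $\wt X$ is disconnected. It is thin by Lemma \ref{lemm:hilbert}.

\textbf{Step 2: The pullback of $\wt X$ is a base change.}
Let $f$ be adapted with $f(Y(F))\not\subset Z$. The generic point of $Y$ maps into $U$. By Lemma \ref{lemm:hilbert},
\begin{equation*}
\Spec F(Y)\times_X\wt X=\Spec \Omega
\end{equation*}
for a field $\Omega$, which is Galois over $F(Y)$ with group $\Gamma$. Write $\wt W\times_W\Spec K=\Spec\wt K$. The map $\Spec\Omega\to\Spec\wt K$ is $\Gamma$-equivariant and $\Gamma$ is transitive on the target, so $\wt K$ is a field. Thus $\wt X_K=\wt X\times_W\Spec K$ is a normal geometrically integral variety over $\wt K$.

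Let $K'$ be the algebraic closure of $\wt K$ in $\Omega$, and put
\begin{equation*}
\wt A=\wt X\times_{\wt W}\Spec K'.
\end{equation*}
This is a normal variety, finite over $X_K$, and $\Omega$ is a finite extension of its function field. We claim that this extension is trivial.

Let $Y'\to T'$ be a morphism of varieties with function fields $\Omega\supset K'$. Both $Y'$ and $\wt X\times_{\wt W}T'$ have geometrically integral generic fiber over $T'$. So the degree in question can be computed over a general point $t'\in T'(\ol F)$. Let $t$, $\wt w$ and $w$ be its images in $T$, $\wt W^\circ$ and $W^\circ$. Then $Y'_{t'}$ is birational to a component of $Y_t\times_{X_w}\wt X_{\wt w}$ that dominates $X_w$. By Lemma \ref{lemm:facts}(3), $Y_t\to X_w$ is a rigid cover. By Lemma \ref{lemm:cover}(2), it is dominated by the Galois cover $\wt X_{\wt w}$. Hence every such component maps birationally onto $\wt X_{\wt w}$, and the claim follows.

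So $\wt A$ is the normalization of $X_K$ in $\Omega$. It follows that $\Gamma$ acts on $\wt A$, that the projection $\wt A\to\wt X$ is equivariant, and that there is a finite surjective $\Gamma$-invariant morphism $\wt A\to A$ over $X_K$.

\textbf{Step 3: Conclusion.}
The preimage of $N_j$ under the equivariant map $\wt A\times_XM_j\to\wt X\times_XM_j$ is $N_j\times_{\wt W}\Spec K'$. It is irreducible, and its $\Gamma$-translates cover $\wt A\times_XM_j$. The map $\wt A\times_XM_j\to A\times_XM_j$ is surjective and invariant. So $A\times_XM_j$ is the image of an irreducible set, which proves (2).

An embedding $K'\subset\ol K$ defines a geometric point $\wt w$ of $\wt W^\circ$. By Step 2, the normal variety $A_{\ol K}$ is intermediate to $\wt X_{\wt w}\to X_w$. Hence $A^\circ$ is \'etale over $X_K$. The general fibers of $q$ are rationally connected by Lemma \ref{lemm:facts}(3) and (5), and so is $Y_{\ol K}$. Lemma \ref{lemm:cover}(3) gives $\Pic(A^\circ_{\ol K})=0$. Taking norms shows that $\Pic(A^\circ)$ is torsion.
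\end{proof}

\section{Construction of the thin set} \label{sect:thin}

We first prove Theorem \ref{theo:precise} for the maps adapted to one rigid family.

\begin{prop} \label{prop:adapted}
Let $p: X\to W$ be a rigid family. There is a thin set $Z\subset X(F)$ such that every adapted $f: Y\to X$ with $f(Y(F))\not\subset Z$ has image meeting $X^\pi$ and satisfies \textup{(1)} and \textup{(2)} of Theorem \ref{theo:precise}. If $W=\Spec F$, it also satisfies \textup{(3)}.
\end{prop}

\begin{proof}
\textbf{Step 1: The thin set.}
Fix an effective divisor $G\sim_\bQ K_X+aL$. Let $\mathcal D$ be the finite set of horizontal prime divisors contained in $C:=H\cup(X\setminus X^\pi)$.

For each $D\in\mathcal D$ choose a dense smooth open set $D^\circ\subset D$ with the following properties. It is disjoint from the other components of $C$, and $\pi$ is flat at all points above it. Moreover, the smooth locus of $V\times_XD^\circ\to D^\circ$ maps with geometrically integral fibers onto a finite \'etale $D^\circ$-scheme $J_D$, which may be empty. For any field-valued point of $D^\circ$, the multiplicity one geometric components of the fiber of $\pi$ then form the Galois set defined by the fiber of $J_D$. Let $\wt D\to D^\circ$ be a connected \'etale Galois cover that splits $J_D$.

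Apply Proposition \ref{prop:irreducible} to the varieties $D$ and $\wt D$ for $D\in\mathcal D$. Then shrink $W^\circ$ so that over $W^\circ$:
\begin{itemize}
\item $p\circ\pi$ is smooth with geometrically integral fibers;
\item $C$ has no vertical component, and $C\cup\Supp G$ contains no fiber of $p$;
\item $C\setminus\bigcup_{D\in\mathcal D}D^\circ$ has codimension at least two in every fiber of $p$.
\end{itemize}
Add to $Z$ the rational points of $C\cup\Supp G$ and those not lying over $W^\circ$. Let $f$ be adapted with $f(Y(F))\not\subset Z$, and write $\cF_Y=\cF_{Y,f^*L}$.

\textbf{Step 2: The image of $\cF_Y$.}
Recall that $q$-vertical divisors vanish on $\cF_Y$. Let $R$ be the closure in $Y$ of the ramification divisor of $Y_K\to X_K$. Its components are the horizontal prime divisors at whose generic point $Y_K\to X_K$ is not \'etale. They include those contracted by $Y_K\to A$. The ramification formula on $Y_K$ gives
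\begin{equation*}
K_Y+af^*L\sim_\bQ R+f^*G+(\text{a $q$-vertical $\bQ$-divisor}).
\end{equation*}
Both $R$ and $f^*G$ are effective, so all their components vanish on $\cF_Y$. In particular $(K_X+aL)\cdot f_*\alpha=0$ for $\alpha\in\cF_Y$.

Now let $D$ be any effective divisor on $X$, possibly containing $f(Y)$. By semicontinuity over $W^\circ$, the pullback of $\mathcal O_X(D)$ to $X_K$ has a non-zero section. Since $Y_K$ dominates $X_K$, the class $f^*D$ is the sum of an effective divisor and a vertical one. So $D\cdot f_*\alpha\geq0$. We conclude that $f_*\cF_Y\subset\cF_{X,L}$.

\textbf{Step 3: Injectivity.}
For $D\in\mathcal D$ the scheme $A\times_XD$ is irreducible, so it is supported on one prime divisor of $A$. Let $E_D$ be the corresponding prime divisor of $Y$. There is an integer $m_D>0$ such that $f^*D-m_DE_D$ is supported on $R$ and on vertical divisors. Thus
\begin{equation} \label{eq:ED}
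D\cdot f_*\alpha=m_D\,E_D\cdot\alpha\qquad\text{for all }\alpha\in\Span(\cF_Y).
\end{equation}
As $\Pic(A^\circ)$ is torsion, $\Cl(A)_\bQ$ is spanned by the prime divisors over $H$. Therefore $N^1(Y)$ is spanned by the divisors $E_D$, the components of $R$ and the vertical divisors. A class $\alpha\in\Span(\cF_Y)$ with $f_*\alpha=0$ is orthogonal to all of these, so it is zero. This proves (1).

\textbf{Step 4: The invariants $\delta$.}
Let $\alpha\in\cF_Y$, and let $E\subset Y$ be a prime divisor with $E\cdot\alpha>0$. Then $E$ is horizontal and is not contained in $R$. So $Y_K\to X_K$ is \'etale at the generic point of $E$, and sends it to a point of codimension one. If $f(E)\not\subset C$, then $\delta_E(f^*\pi)=1$. Otherwise the generic point of $E$ maps into $D^\circ$ for a unique $D\in\mathcal D$, and $E=E_D$.

We claim that in this case $\delta_E(f^*\pi)=\delta_D(\pi)$. The $K$-variety $V_K=V\times_W\Spec K$ is smooth and surjects onto $X_K$. So it is flat over the codimension one points of $X_K$. By \'etale base change,
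\begin{equation*}
V\times_X\Spec\mathcal O_{Y,E}=V_K\times_{X_K}\Spec\mathcal O_{Y,E}
\end{equation*}
is regular, flat and proper over $\mathcal O_{Y,E}$. By Lemma \ref{lemm:model} it computes $\delta_E(f^*\pi)$. The multiplicity one geometric components of its special fiber are given by $J_D\times_{D^\circ}\Spec F(E)$. Since $A\times_X\wt D$ is irreducible, so is $\wt D\times_{D^\circ}\Spec F(E)$. This says that
\begin{equation*}
\Gal(\ol{F(E)}/F(E))\longrightarrow\Gal(\wt D/D^\circ)
\end{equation*}
is surjective. Hence $\delta_E(f^*\pi)$ and $\delta_D(\pi)$ both equal the proportion of elements of $\Gal(\wt D/D^\circ)$ with a fixed point on a geometric fiber of $J_D$. This proves the claim.

If $D\subset C$ is a $p$-vertical divisor, then $f^*D$ is $q$-vertical and $D\cdot f_*\alpha=0$. Using \eqref{eq:ED} we obtain
\begin{equation*}
\Delta_{f^*\pi}(\alpha)=\sum_{D\in\mathcal D,\ E_D\cdot\alpha>0}(1-\delta_D(\pi))=\sum_{D\in\mathcal D,\ D\cdot f_*\alpha>0}(1-\delta_D(\pi))=\Delta_\pi(f_*\alpha).
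\end{equation*}
This proves (2).

\textbf{Step 5: The case $W=\Spec F$.}
Here $K=F$, and $A\to X$ is the Stein factorization of $f$. If $b(F,Y,f^*L)=\rho(X)$, then $f_*\cF_Y$ spans $N_1(X)$. By \eqref{eq:ED} no $E_D$ vanishes on $\cF_Y$, so no $E_D$ lies in $R$. Together with Proposition \ref{prop:irreducible}(1), this shows that $A\to X$ is \'etale in codimension one, and hence \'etale. The variety $X_{\ol F}$ is rationally connected by Lemma \ref{lemm:facts}(5), so it is simply connected. Since $A$ is geometrically integral, $A=X$.
\end{proof}

The reduction to adapted maps follows \cite[Section 8]{LST22}.

\begin{proof}[Proof of Theorem \ref{theo:precise}]
Let $W_i\subset\Hilb(X)$ be the closures of the subvarieties in Theorem \ref{theo:families}(2). Let $\cS_i\subset W_i\times X$ be the closures of their universal families, with evaluation maps $s_i:\cS_i\to X$. Put into $Z$ the rational points of $Q\cup(X\setminus X^\pi)$. If $s_i$ is not dominant, add the rational points of its image. If $s_i$ is dominant but not birational, then it is thin, and we add $s_i(\cS_i(F))$.

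If $s_i$ is birational, choose a resolution $X_i\to\cS_i$, taking $X_i=X$ when $W_i$ is a point. Let $\mu_i: X_i\to X$ and $p_i: X_i\to W_i$ be the induced maps. A general member of the family is not contained in $Q$, so $p_i$ is a rigid family on $(X_i,\mu_i^*L)$. Add to $Z$:
\begin{itemize}
\item the rational points over which $\mu_i$ is not an isomorphism;
\item the images of the rational points outside $p_i^{-1}(W_i^\circ)$;
\item the image of the thin set that Proposition \ref{prop:adapted} attaches to $p_i$ and $\mu_i^*\pi$.
\end{itemize}
The resulting set $Z$ is thin.

Let $f$ be as in the theorem, and choose $y\in Y(F)$ with $f(y)\notin Z$. Then $Y$ is geometrically integral, and $f(Y)$ meets $X^\pi$ and is not contained in $Q$. So
\begin{equation*}
a\leq a(Y,f^*L)\leq a(f(Y),L)\leq a .
\end{equation*}
The remaining assertions are unaffected by blowing up $Y$. We may therefore resolve any rational map from $Y$, lifting $y$ each time.

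Let $q: Y\to T$ be the canonical map. Apply Lemma \ref{lemm:facts}(4) to a resolution of $f(Y)$. It shows that the image of a general geometric fiber of $q$ is adjoint rigid with invariant $a$. This image is not contained in $Q_{\ol F}$. By generic flatness, these images define a rational map $T\dashrightarrow\Hilb(X)$ over $F$. By Theorem \ref{theo:families}(2), its generic point lands in one of the given locally closed subvarieties. So after blowing up $Y$, the map $f$ factors through the corresponding $s_i$.

Since $f(y)\notin Z$, the map $s_i$ is birational. After a further blow-up, $f$ lifts to $f': Y\to X_i$. A general geometric fiber of $q$ maps generically finitely into a fiber of $p_i$ over $W_i^\circ$. That fiber is irreducible of the same dimension, so $f'$ is adapted to $p_i$. Now (1) and (2) follow from Proposition \ref{prop:adapted} and the birational invariance of $(\cF_{X,L},\Delta_\pi)$.

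Finally, suppose that $b(F,Y,f^*L)=\rho(X)$, so that $f_*\cF_{Y,f^*L}$ spans $N_1(X)$. Assume that $\dim W_i>0$, and let $P$ be the pullback to $X_i$ of a general very ample divisor on $W_i$. Then $f'^*P$ is $q$-vertical, so $P$ vanishes on $f'_*\cF_{Y,f^*L}$. The $\mu_i$-exceptional divisors also vanish there. So the non-zero effective divisor $\mu_{i*}P$ is numerically trivial, which is impossible. Hence $W_i=\Spec F$, and (3) follows from Proposition \ref{prop:adapted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:optimal}]
\textbf{Step 1: A fibration attached to a maximizing face.}
Let $\cG$ be a face with $e(\cG)=\beta(\pi,L)$. Let $\mathcal E$ be the finite set of prime divisors $D$ that have $\delta_D(\pi)<1$ and vanish on $\cG$. Choose an effective divisor $G\sim_\bQ K_X+aL$ and put
\begin{equation*}
M=G+\sum_{D\in\mathcal E}D .
\end{equation*}
This divisor vanishes on $\cG$, so it is not big.

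Let $\mu: X'\to X$ be a smooth model on which the Iitaka fibration of $M$ is a morphism $p: X'\to W$ \cite[Theorem 2.1.33]{Laz04}. We identify $\cF_{X',\mu^*L}$ with $\cF_{X,L}$, and divisors on $X$ with their strict transforms. Put
\begin{equation*}
G'=\mu^*G+K_{X'/X},\qquad M'=\mu^*M+K_{X'/X}.
\end{equation*}
Then $p$ is also the Iitaka fibration of $M'$. So $M'$, and with it $G'\sim_\bQ K_{X'}+a\mu^*L$, has Iitaka dimension $0$ on the generic fiber $X'_\eta$.

Let $P$ be the pullback of an ample divisor on $W$, and put $L'=\mu^*L+P$. The divisor $K_{X'}+aL'\sim_\bQ G'+aP$ is effective and not big, and its Iitaka fibration is $p$. Hence $a(X',L')=a$. After blowing up $X'$ further, the canonical map of $(X',L')$ is a morphism that agrees with $p$ over a dense open set. The face
\begin{equation*}
\cG_p:=\cF_{X',L'}=\cF_{X,L}\cap P^\perp
\end{equation*}
contains $\cG$, since $mM'-P$ is linearly equivalent to an effective divisor for some $m>0$.

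\textbf{Step 2: The face $\cG_p$ is maximizing.}
Let $\mathcal E'\subset\mathcal E$ consist of the divisors that do not vanish on $\cG_p$. They are horizontal and are not components of $G'$. We claim that they are linearly independent on $\Span(\cG_p)$.

By Lemma \ref{lemm:facts}(1) and the rigidity of $G'|_{X'_\eta}$, the annihilator of $\cG_p$ is spanned by vertical divisors and components of $G'$. A dependence would therefore give a non-trivial numerical relation, with rational coefficients, among the components of $M'|_{X'_\eta}$. The variety $X'_\eta$ is geometrically rationally connected by Lemma \ref{lemm:facts}(5). So a multiple of this relation is the divisor of a non-constant function. This contradicts $\kappa(M'|_{X'_\eta})=0$, and the claim follows.

The divisors in $\mathcal E'$ vanish on $\cG$, so $|\mathcal E'|\leq\dim\cG_p-\dim\cG$. Thus
\begin{equation*}
e(\cG_p)-e(\cG)=\dim\cG_p-\dim\cG-\sum_{D\in\mathcal E'}(1-\delta_D(\pi))\geq0 ,
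\end{equation*}
and $e(\cG_p)=\beta(\pi,L)$.

\textbf{Step 3: The fibers.}
Let $x\in X(F)$ lie outside the thin set of Theorem \ref{theo:precise} and outside a suitable proper closed subset. Let $Y$ be the fiber of $p$ through $x$, with its map $f$ to $X$. Apply Lemma \ref{lemm:facts}(3) to $(X',L')$, noting that $L'|_Y=f^*L$. It shows that $(Y,f^*L)$ is adjoint rigid with invariant $a$, and that $f_*\cF_{Y,f^*L}=\cG_p$. By Theorem \ref{theo:precise}(1) and (2),
\begin{equation*}
b(F,Y,f^*L)-\Delta(f^*\pi,f^*L)=e(\cG_p)=\beta(\pi,L).
\end{equation*}
This proves the first assertion.

If $\beta(\pi,L)>b(F,X,L)-\Delta(\pi,L)$, then these maps $f$ are not birational onto $X$. So they are thin maps that strictly increase $(a,b-\Delta)$, and they account for all of $X(F)$ outside a thin set. If equality holds, then any map that strictly increases $(a,b-\Delta)$ also strictly increases $(a,\beta)$, and Theorem \ref{theo:general} applies.
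\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Ara10]{Ara10} C. Araujo, \emph{The cone of pseudo-effective divisors of log varieties after Batyrev}, Math. Z. 264 (2010).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).

\bibitem[BLS23]{BLS23} T. Browning, J. Lyczak and R. Sarapin, \emph{Local solubility for a family of quadrics over a split quadric surface}, Involve 16 (2023); arXiv:2203.06881.

\bibitem[BM90]{BM90} V. V. Batyrev and Yu. I. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. 286 (1990).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

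\bibitem[HJ17]{HJ17} C. D. Hacon and C. Jiang, \emph{On Fujita invariants of subvarieties of a uniruled variety}, Algebr. Geom. 4 (2017).

\bibitem[HM07]{HM07} C. D. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Lou18]{Lou18} D. Loughran, \emph{The number of varieties in a family which contain a rational point}, J. Eur. Math. Soc. 20 (2018).

\bibitem[LRS]{LRS} D. Loughran, N. Rome and E. Sofos, \emph{The leading constant for rational points in families}, arXiv:2210.13559.

\bibitem[LS16]{LS16} D. Loughran and A. Smeets, \emph{Fibrations with few rational points}, Geom. Funct. Anal. 26 (2016).

\bibitem[LST22]{LST22} B. Lehmann, A. K. Sengupta and S. Tanimoto, \emph{Geometric consistency of Manin's Conjecture}, Compos. Math. 158 (2022); arXiv:1805.10580.

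\bibitem[LT17]{LT17} B. Lehmann and S. Tanimoto, \emph{On the geometry of thin exceptional sets in Manin's Conjecture}, Duke Math. J. 166 (2017).

\bibitem[LTT18]{LTT18} B. Lehmann, S. Tanimoto and Yu. Tschinkel, \emph{Balanced line bundles on Fano varieties}, J. Reine Angew. Math. 743 (2018).

\bibitem[MSSW]{MSSW} V. Mitankin, L. Sch\"afer, D. Schindler and F. Wilsch, \emph{On everywhere locally soluble varieties in families over toric bases}, arXiv:2609.01825.

\bibitem[Sen21]{Sen21} A. K. Sengupta, \emph{Manin's Conjecture and the Fujita invariant of finite covers}, Algebra Number Theory 15 (2021); arXiv:1712.07780.

\bibitem[Ser90]{Ser90} J.-P. Serre, \emph{Sp\'ecialisation des \'el\'ements de $\mathrm{Br}_2(\mathbf Q(T_1,\dots,T_n))$}, C. R. Acad. Sci. Paris 311 (1990).

\bibitem[Ser08]{Ser08} J.-P. Serre, \emph{Topics in Galois theory}, second edition, A K Peters, 2008.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

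\bibitem[Sko15]{Sko15} A. N. Skorobogatov, \emph{Descent on toric fibrations}, in Arithmetic and geometry, Cambridge Univ. Press, 2015; arXiv:1312.7539.

\bibitem[Wil24]{Wil24} C. Wilson, \emph{Asymptotics for local solubility of diagonal quadrics over a split quadric surface}, arXiv:2404.11489.

\end{thebibliography}

\end{document}
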